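\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{The Critical Barrier of the Branching Random Walk\\with Absorption: a Proof by Two Supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a branching random walk in the boundary case, in which individuals of generation $n$ are killed above $an^{1/3}$. Jaffuel found that extinction gives way to survival at $a_c=\frac32(3\pi^2\sigma^2)^{1/3}$. We derive both halves of this theorem from one computation over a single generation. The proof uses no small deviation estimate, second moment method, spine decomposition or differential equation. Survival requires a tail condition on the reproduction law, which is missing from the 2009 statement. An appendix shows that our condition is necessary, so the proof covers every law for which that statement is true.
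\end{abstract}

\section{Introduction}

We consider a branching random walk on the real line, in discrete time, started from one individual at the origin. Each individual has finitely many children. The displacements $\xi_v$ of these children from their parent form a point process, and the point processes of different parents are independent and identically distributed. Within one family, any dependence is allowed. We write $|u|$ for the generation of an individual $u$, $u_i$ for its ancestor in generation $i$, and
\[
V(u)=\xi_{u_1}+\dots+\xi_{u_{|u|}}
\]
for its position. The set of infinite lines of descent $u=(u_i)_{i\ge0}$ is denoted by $\cT_\infty$.

Throughout, the walk is in the critical, or boundary, case and has finite variance:
\begin{equation}\label{critical}
\begin{gathered}
\E\Big[\sum_{|u|=1}\ee^{-\xi_u}\Big]=1,\qquad
\E\Big[\sum_{|u|=1}\xi_u\ee^{-\xi_u}\Big]=0,\\
\sigma^2:=\E\Big[\sum_{|u|=1}\xi_u^2\ee^{-\xi_u}\Big]\in(0,\infty).
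\end{gathered}
\end{equation}

Absorption at a barrier was studied by Kesten \cite{Kes} for branching Brownian motion. For the branching random walk, Biggins, Lubachevsky, Shwartz and Weiss \cite{BLSW} showed that survival below the line $i\mapsto\varepsilon i$ is possible exactly when $\varepsilon>0$. Jaffuel \cite{Jaf} located the transition on the finer scale $i^{1/3}$. To state his result, put
\[
\cS_a:=\{\exists u\in\cT_\infty,\ \forall i\ge1,\ V(u_i)\le ai^{1/3}\},
\]
and
\begin{equation}\label{ac}
K:=\frac{3\pi^2\sigma^2}{2},\qquad
a_c:=\frac32(3\pi^2\sigma^2)^{1/3}=\min_{b>0}\Big(b+\frac K{b^2}\Big).
\end{equation}
The minimum is attained only at $b=2a_c/3$. We also set
\[
W:=\sum_{|u|=1}\ee^{-\xi_u},\qquad \tau(t):=\E\big[W\ind_{\{W>\ee^t\}}\big],
\]
and consider the tail condition
\begin{equation}\label{tail}
\lim_{t\to\infty}t^2\tau(t)=0.
\end{equation}

\begin{theorem}[Jaffuel's theorem]\label{main}
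Assume \eqref{critical}.
\begin{enumerate}
\item[(i)] If $a<a_c$, then $\PP(\cS_a)=0$.
\item[(ii)] If $a>a_c$ and \eqref{tail} holds, then $\PP(\cS_a)>0$.
\end{enumerate}
\end{theorem}

Our purpose is to give a short and elementary proof. We obtain the two halves in the following more precise forms.

\begin{proposition}[extinction]\label{extinction}
Almost surely, every $u\in\cT_\infty$ satisfies
\[
\limsup_{n\to\infty}\frac{V(u_n)}{n^{1/3}}\ge a_c.
\]
\end{proposition}

\begin{proposition}[survival in a tube]\label{survival}
Assume \eqref{tail}. Let $0<\varepsilon<2a_c/3$ and $I=[a_c/3+\varepsilon,\,a_c+2\varepsilon]$. If $k$ is large enough and $x$ is an interior point of $k^{1/3}I$, then
\[
\PP\big(\exists u\in\cT_\infty,\ \forall i\ge0,\ x+V(u_i)\in(k+i)^{1/3}I\big)>0.
\]
\end{proposition}

We do not treat $a=a_c$, which is left open in \cite{Jaf}, nor the rates of extinction and growth obtained there.

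\subsection{About the tail condition}

The 2009 preprint \cite{Jaf} states the theorem under \eqref{critical} and a finite mean number of children, without \eqref{tail}. (Our comments refer to that version.) In this generality the survival half is false, and \eqref{tail} is exactly what has to be added.

\begin{proposition}[necessity]\label{necessity}
Assume \eqref{critical}. If \eqref{tail} fails, then $\PP(\cS_a)=0$ for some $a>a_c$.
\end{proposition}

Appendix \ref{app} proves this and gives a law that meets all the hypotheses of the preprint but violates \eqref{tail}. The condition itself is due to Mallein \cite{Mal2}, who showed that it is necessary and sufficient for the usual asymptotics of the consistent maximal displacement.

Condition \eqref{tail} holds as soon as $\E[W\log_+^2W]<\infty$. In particular it follows from the customary assumptions $\E[N^{1+\delta}]<\infty$ and $\E[\sum_{|u|=1}\ee^{-(1+\delta)\xi_u}]<\infty$, where $N$ is the number of children. Indeed, two applications of H\"older's inequality then give $W$ a moment of order $(1+\delta)^2/(1+2\delta)>1$.

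\subsection{About earlier proofs}

The proof in \cite{Jaf} rests on Mogul'skii's small deviation theorem \cite{Mog}. For extinction, paths are split according to their first crossing of a second barrier, whose shape is found by studying a singular differential equation. For survival, two moments of the population are estimated on each of a sequence of geometrically growing time intervals, and the resulting bounds are chained together. The later treatments known to us also go through small deviation theorems: see \cite{Mal1,Mal2} for barriers over a finite horizon, \cite{LZ} for stable walks and \cite{LH} for random environments.

Here everything comes from one family of test functions, built from a cosine \emph{plus a constant}. The constant gives the one-generation mean a drift of order $n^{-2/3}$, of the sign we choose, which does not vanish at the edges of the tube. All the error terms are $o(n^{-2/3})$, whether they come from large jumps, from the motion of the barrier or from the branching. A negative constant gives an additive supermartingale, and extinction. A positive constant gives a multiplicative supermartingale, and survival.

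Several ingredients are borrowed. The closest method is that of B\'erard and Gou\'er\'e \cite{BG}, who build sub- and supersolutions from exponentials times sines. They treat a linear barrier, binary branching and bounded steps, and they point to unbounded steps as an obstacle. For branching Brownian motion, Harris and Roberts \cite{HR} use cosine martingales and a spine in tubes of width $t^{1/3}$, and they get upper bounds from a cosine wider than the tube. Multiplicative martingales go back to McKean \cite{McK} and Neveu \cite{Nev}. The shape of the tubes and the minimum in \eqref{ac} come from \cite{Jaf}. The inequality $\ell\ge K/b^2$ of Section \ref{upper} is a pathwise counterpart of a lemma proved there for solutions of the differential equation. What we add is the constant, which makes the comparison work under the weakest possible assumptions, and the idea of fitting a tube to each line of descent, which removes the second barrier.

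\medskip

Section \ref{prelim} contains the one-generation estimate. Sections \ref{upper} and \ref{lower} prove parts (i) and (ii) of Theorem \ref{main}. The appendix is not used in these proofs.

\section{Preliminaries}\label{prelim}

\subsection{Many-to-one formula}

By \eqref{critical}, the formula
\begin{equation}\label{mto}
\E[G(X)]=\E\Big[\sum_{|u|=1}\ee^{-\xi_u}G(\xi_u)\Big]
\end{equation}
defines the law of a centered random variable $X$ of variance $\sigma^2$. As for any such variable,
\begin{equation}\label{variance}
\E[\ee^{\ii\theta X}]=1-\frac{\sigma^2\theta^2}2+o(\theta^2)\quad(\theta\to0),\qquad
\PP(|X|>t)=o(t^{-2})\quad(t\to\infty).
\end{equation}

Let $\cF_n$ be the $\sigma$-field generated by the first $n$ generations. Recall that a nonnegative supermartingale is almost surely bounded. This applies to the martingale $W_n:=\sum_{|u|=n}\ee^{-V(u)}$.

\subsection{A one-generation estimate}

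Fix $b>0$ and a compact interval $I$, with midpoint $m$ and length $|I|>0$. Put
\[
\lambda:=\frac K{b^2},\qquad \gamma:=\cos\frac{\pi|I|}{2b},\qquad
g(y):=\cos\frac{\pi(y-m)}b+c,\qquad f:=g\ind_I.
\]
Thus $\gamma$ is the value of the cosine at the endpoints of $I$. We choose the constant $c$ in two cases.

\begin{itemize}
\item \emph{Narrow case:} $|I|<b$. Take $c=-\gamma/2<0$. Then $g\ge\gamma/2>0$ on $I$, so $f\le g$ on a neighborhood of $I$.
\item \emph{Wide case:} $b<|I|<2b$. Take $c=-\gamma>0$. Then $g$ is positive in the interior of $I$ and negative just outside $I$, so $f\ge g$ on a neighborhood of $I$.
\end{itemize}
In both cases $0\le f\le2$ and $|f-g|\le2$. For $n\ge1$, let $I_n:=n^{1/3}I$ and
\[
s_n(x):=\ee^{\lambda n^{1/3}-x},\qquad
h_n(x):=s_n(x)f\Big(\frac{x}{n^{1/3}}\Big),\qquad
Y_n(x):=\sum_{|u|=1}h_{n+1}(x+\xi_u).
\]

\begin{lemma}\label{onestep}
There is $\eta>0$ such that, for all large $n$ and all $x\in I_n$,
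\begin{align*}
\E[Y_n(x)]&\le h_n(x)-\eta n^{-2/3}s_n(x)&&\text{in the narrow case},\\
\E[Y_n(x)]&\ge h_n(x)+\eta n^{-2/3}s_n(x)&&\text{in the wide case}.
\end{align*}
\end{lemma}

\begin{proof}
All error terms below are uniform in $x\in I_n$. Let $y:=x/n^{1/3}\in I$ and $Z:=(x+X)/(n+1)^{1/3}$. By \eqref{mto},
\[
\E[Y_n(x)]=s_{n+1}(x)\,\E[f(Z)].
\]

We first compute with $g$ in place of $f$. The function $g$ is Lipschitz and $\E|Z-y-Xn^{-1/3}|=O(1/n)$. Using \eqref{variance} and $\pi^2\sigma^2/(2b^2)=\lambda/3$, we get
\begin{align*}
\E[g(Z)]&=c+\operatorname{Re}\Big(\ee^{\ii\pi(y-m)/b}\,\E\big[\ee^{\ii\pi X/(bn^{1/3})}\big]\Big)+O(1/n)\\
&=c+(g(y)-c)\Big(1-\frac\lambda3n^{-2/3}\Big)+o(n^{-2/3}).
\end{align*}
Since $s_{n+1}(x)/s_n(x)=1+\frac\lambda3n^{-2/3}+o(n^{-2/3})$, it follows that
\begin{equation}\label{drift}
s_{n+1}(x)\,\E[g(Z)]=h_n(x)+\Big(\frac{\lambda c}3+o(1)\Big)n^{-2/3}s_n(x).
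\end{equation}

Next, for any fixed $\delta>0$ and $n$ large, \eqref{variance} gives
\begin{equation}\label{jump}
\PP(|Z-y|>\delta)\le\PP(|X|>\delta n^{1/3}/2)=o(n^{-2/3}).
\end{equation}
Comparing $f$ and $g$ on a neighborhood of $I$, we deduce that $\E[f(Z)]\le\E[g(Z)]+o(n^{-2/3})$ in the narrow case, and $\E[f(Z)]\ge\E[g(Z)]-o(n^{-2/3})$ in the wide case. The lemma follows from \eqref{drift}, with $\eta=\lambda|c|/4$.
\end{proof}

\subsection{The population in a tube}

For $n\ge k\ge1$, let
\[
\cT_{k,n}:=\{u:\ |u|=n,\ V(u_i)\in I_i\text{ for }k\le i\le n\},\qquad
H_n:=\sum_{u\in\cT_{k,n}}h_n(V(u)).
\]
The variable $H_n\le2\ee^{\lambda n^{1/3}}W_n$ is integrable. Because $h_{n+1}$ vanishes outside $I_{n+1}$,
\begin{equation}\label{branching}
H_{n+1}=\sum_{u\in\cT_{k,n}}\ \sum_{v\text{ child of }u}h_{n+1}(V(v)).
\end{equation}
Given $\cF_n$, the inner sums are independent, and the one indexed by $u$ has the law of $Y_n(x)$ with $x=V(u)$.

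\section{Upper bound for the survival probability}\label{upper}

\begin{proof}[Proof of Proposition \ref{extinction} and Theorem \ref{main}(i)]
In the narrow case, Lemma \ref{onestep} and \eqref{branching} show that $(H_n)_{n\ge k}$ is a nonnegative supermartingale for every $k\ge k_0(b,I)$. Restrict $b$ and the endpoints of $I$ to rational values. Almost surely, these countably many supermartingales are all bounded, and so is $(W_n)$. We work on this event.

Take any $u\in\cT_\infty$ and set
\[
\ell:=\liminf_{n\to\infty}\frac{V(u_n)}{n^{1/3}},\qquad
r:=\limsup_{n\to\infty}\frac{V(u_n)}{n^{1/3}}.
\]
We may assume $r<\infty$, and $\ell\ge0$ because $\ee^{-V(u_n)}\le W_n$. Let $b>r-\ell$ be rational. Choose an interval $I$ with rational endpoints and $|I|<b$, whose interior contains $[\ell,r]$. If $k$ is large enough, then $u_n\in\cT_{k,n}$ for all $n\ge k$, and therefore
\[
\frac\gamma2\,\ee^{\lambda n^{1/3}-V(u_n)}\le H_n\qquad(n\ge k).
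\]
The right-hand side is bounded, so $\ell\ge\lambda=K/b^2$. By \eqref{ac},
\[
b+\ell\ge b+\frac K{b^2}\ge a_c.
\]
Letting $b$ decrease to $r-\ell$ gives $r\ge a_c$. This proves the proposition. On $\cS_a$ some line of descent has $r\le a$, so $\PP(\cS_a)=0$ for $a<a_c$.
\end{proof}

\section{Lower bound for the survival probability}\label{lower}

\subsection{Choice of the tube}

Assume \eqref{tail}, and let $\varepsilon$ and $I$ be as in Proposition \ref{survival}. Take $b=2a_c/3$, so that $\lambda=a_c/3$. Since $|I|=b+\varepsilon$, we are in the wide case. Since $\min I=\lambda+\varepsilon$, every individual in the tube has a small weight:
\begin{equation}\label{small}
s_n(x)\le\ee^{-\varepsilon n^{1/3}}\qquad(x\in I_n).
\end{equation}
This lets us pass from the mean of $Y_n(x)$ to its Laplace transform.

\begin{lemma}\label{laplace}
For all large $n$ and all $x\in I_n$, we have $\E[\ee^{-Y_n(x)}]\le\ee^{-h_n(x)}$.
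\end{lemma}

\begin{proof}
Write $Y=Y_n(x)$ and $s=s_n(x)$, and let $n$ be large. Then $0\le Y\le2s_{n+1}(x)W\le3sW$. By \eqref{small}, $Y\le1/n$ on the event $\{W\le\ee^{\varepsilon n^{1/3}/2}\}$. Using $\E[W]=1$ and then \eqref{tail}, we get
\[
\E[Y\min(Y,1)]\le3s\Big(\frac1n+\tau\big(\varepsilon n^{1/3}/2\big)\Big)\le\eta n^{-2/3}s.
\]
As $\ee^{-Y}\le1-Y+Y\min(Y,1)$, Lemma \ref{onestep} yields $\E[\ee^{-Y}]\le1-h_n(x)\le\ee^{-h_n(x)}$.
\end{proof}

\subsection{The multiplicative supermartingale}

\begin{proof}[Proof of Proposition \ref{survival}]
Let $k$ be such that Lemma \ref{laplace} holds for all $n\ge k$. Start the branching random walk in generation $k$, from a single individual at the interior point $x$ of $I_k$. Then $H_k=h_k(x)>0$. By \eqref{branching} and Lemma \ref{laplace},
\[
\E[\ee^{-H_{n+1}}\mid\cF_n]\le\prod_{u\in\cT_{k,n}}\ee^{-h_n(V(u))}=\ee^{-H_n}\qquad(n\ge k).
\]
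Consequently
\[
\PP(\cT_{k,n}=\emptyset)\le\E[\ee^{-H_n}]\le\ee^{-h_k(x)}.
\]
The events on the left increase with $n$. So, with probability at least $1-\ee^{-h_k(x)}>0$, all the finite sets $\cT_{k,n}$ are nonempty. K\"onig's lemma then provides an infinite line of descent in the tube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Choose $\varepsilon$, $k$ and $x$ as in Proposition \ref{survival}, with $a_c+2\varepsilon\le a$. Since $X$ is centered, an individual has a child with nonpositive displacement with positive probability. Hence, with positive probability, some $z$ in generation $k$ satisfies $V(z_i)\le0$ for all $i\le k$. Select such a $z$ in an $\cF_k$-measurable way, and apply Proposition \ref{survival} to its descendants. With positive probability there is $u\in\cT_\infty$ passing through $z$ such that
\[
x+V(u_n)-V(z)\le an^{1/3}\qquad(n\ge k).
\]
As $V(z)\le0<x$, this line of descent stays below the barrier at all times.
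\end{proof}

\appendix
\section{Necessity of the tail condition}\label{app}

\subsection{An example}

Let the number $N$ of children satisfy $\PP(N=j)=C(j\log j)^{-2}$ for $j\ge2$, where $C$ is the normalizing constant. Its mean $\nu$ is finite. Given $N$, let the displacements be independent Gaussian variables with mean and variance both equal to $2\log\nu$. Then \eqref{critical} holds with $\sigma^2=2\log\nu$, and $\E[\sum_{|u|=1}\ee^{-t\xi_u}]<\infty$ for every real $t$. Since $\E[W\mid N]=N/\nu$, Jensen's inequality gives
\[
\tau(t)\ge\E[(W-\ee^t)_+]\ge\E[(N/\nu-\ee^t)_+]
\ge\frac1{2\nu}\E\big[N\ind_{\{N>2\nu\ee^t\}}\big]\sim\frac C{2\nu t}.
\]
So \eqref{tail} fails. By Proposition \ref{necessity}, this law is a counterexample to the statement without \eqref{tail}.

\subsection{The loss due to large families}

From now on we assume that \eqref{tail} fails. As in \cite{Mal2}, the point is that very large families contribute to first moments but eventually never occur below the barrier.

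Put $p_n:=\tau(3a_cn^{1/3})\in[0,1]$. Since $\tau$ is nonincreasing, so is $(p_n)$, and there is $\kappa>0$ with $\limsup_n n^{2/3}p_n\ge2\kappa$. Call an individual $u$ \emph{ordinary} if
\[
W(u):=\sum_{v\text{ child of }u}\ee^{-\xi_v}\le\exp(3a_c|u|^{1/3}).
\]

\begin{lemma}\label{loss}
In the narrow case, for all large $n$ and all $x\in I_n$,
\[
\E\big[Y_n(x)\ind_{\{W\le\exp(3a_cn^{1/3})\}}\big]\le(1-p_n/2)\,h_n(x).
\]
\end{lemma}

\begin{proof}
Extend \eqref{mto} to a pair $(X,\widehat W)$ by $\E[G(X,\widehat W)]=\E[\sum_{|u|=1}\ee^{-\xi_u}G(\xi_u,W)]$. The event $B:=\{\widehat W>\exp(3a_cn^{1/3})\}$ has probability $p_n$. With $y$ and $Z$ as in the proof of Lemma \ref{onestep}, the left-hand side equals $s_{n+1}(x)\E[f(Z)\ind_{B^c}]$.

Choose $\delta>0$ such that $g(z)\ge g(y)/2$ whenever $y\in I$ and $|z-y|\le\delta$. On $\{|Z-y|\le\delta\}$ we have $f(Z)\ind_{B^c}\le g(Z)-\frac12g(y)\ind_B$. By \eqref{jump},
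\[
\E[f(Z)\ind_{B^c}]\le\E[g(Z)]-\tfrac12p_ng(y)+o(n^{-2/3}).
\]
Multiply by $s_{n+1}(x)\ge s_n(x)$ and use \eqref{drift}, in which $c<0$.
\end{proof}

Fix $a\in(a_c,2a_c)$. Define $F(y):=K/(a-y)^2$ for $y<a$, and $F(a):=\infty$. Let $\cA_n$ be the set of individuals $u$ of generation $n$ with $V(u_i)\le ai^{1/3}$ for all $i\le n$, and set
\[
M_n:=\sum_{u\in\cA_n}\ee^{-V(u)},\qquad y_n:=-n^{-1/3}\log M_n.
\]
Every $u\in\cA_n$ satisfies
\begin{equation}\label{between}
y_nn^{1/3}\le V(u)\le an^{1/3}.
\end{equation}
It also satisfies $W(u)\le\ee^{an^{1/3}}W_{n+1}$. Since $(W_n)$ is almost surely bounded, all members of $\cA_n$ are ordinary once $n$ is large.

\begin{lemma}\label{growth}
Almost surely on $\cS_a$, the following holds for all rationals $\ell<a$ and $\lambda\in(0,F(\ell))$. If $k$ is large enough, $n>k$, and $y_i\ge\ell$ for $k\le i<n$, then
\begin{equation}\label{increase}
y_nn^{1/3}\ge y_kk^{1/3}+\lambda(n^{1/3}-k^{1/3})+\tfrac12(n-k)p_n-3\log n.
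\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell$ and $\lambda$. The choice $I=[\ell,a]$, $b=\sqrt{K/\lambda}$ falls in the narrow case. Let $\cB_{k,j}$ be the set of $u\in\cA_j\cap\cT_{k,j}$ such that $u_k,\dots,u_{j-1}$ are ordinary. For large $k$, iterating Lemma \ref{loss} gives
\[
\E\Big[\sum_{u\in\cB_{k,n-1}}h_{n-1}(V(u))\Bigm|\cF_k\Big]
\le2\ee^{\lambda k^{1/3}}M_k\,\ee^{-(n-1-k)p_n/2}.
\]
Let $M_{k,n}$ be the sum of $\ee^{-V(v)}$ over all children $v$ of members of $\cB_{k,n-1}$. Since $\E[W]=1$ and $f\ge\gamma/2$ on $I$, we get $\E[M_{k,n}\mid\cF_k]\le C'R_{k,n}$, where $C'$ does not depend on $k$ or $n$ and
\[
R_{k,n}:=M_k\exp\big(-\lambda(n^{1/3}-k^{1/3})-\tfrac12(n-k)p_n\big).
\]
Thus $\PP(M_{k,n}>n^3R_{k,n})\le C'n^{-3}$, which is summable over the pairs $k<n$. By the Borel--Cantelli lemma, almost surely $M_{k,n}\le n^3R_{k,n}$ for all large $k$ and all $n>k$.

If $k$ is large and $y_i\ge\ell$ for $k\le i<n$, then $\cB_{k,n-1}=\cA_{n-1}$ by \eqref{between} and the remark following it. Hence $M_n\le M_{k,n}\le n^3R_{k,n}$, which is \eqref{increase}.
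\end{proof}

\subsection{Proof of Proposition \ref{necessity}}

Let $J:=\{y\in[0,a]:F(y)\le y\}$. For $y\in J$, the number $b=a-y$ satisfies $b+K/b^2\le a$. By the uniqueness of the minimizer in \eqref{ac}, the diameter of $J$ tends to $0$ as $a$ decreases to $a_c$. Choose $a\in(a_c,2a_c)$ such that
\begin{equation}\label{choice}
\operatorname{diam}J+(a-a_c)<\kappa.
\end{equation}
Suppose $\PP(\cS_a)>0$. Fix an outcome in $\cS_a$ for which $(W_n)$ is bounded and the conclusion of Lemma \ref{growth} holds. Then $y_-:=\liminf y_n$ and $y_+:=\limsup y_n$ lie in $[0,a]$.

Take rationals $\ell<y_-$ and $\lambda\in(0,F(\ell))$, fix a large $k$, and let $n\to\infty$ in \eqref{increase}. This gives $y_-\ge\lambda$ and $y_+\ge\lambda+\kappa$. Therefore
\begin{equation}\label{limits}
y_-\in J\qquad\text{and}\qquad y_+\ge F(y_-)+\kappa.
\end{equation}

We claim that $y_+\in J$ too. Otherwise there are rationals with $\ell<\ell'<y_+<\lambda<F(\ell)$. Take a large $k$ with $y_k\ge\ell'$. For every $n>k$, the right-hand side of \eqref{increase} is at least $\ell'n^{1/3}-3\log n\ge\ell n^{1/3}$. By induction, $y_n\ge\ell$ and \eqref{increase} hold for all $n>k$. Then $y_-\ge\lambda>y_+$, which is impossible.

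Finally, \eqref{ac} gives $F(y_-)\ge y_--(a-a_c)$. Together with \eqref{limits} and \eqref{choice}, this yields
\[
y_+-y_-\ge\kappa-(a-a_c)>\operatorname{diam}J,
\]
although $y_-$ and $y_+$ both belong to $J$. This contradiction shows that $\PP(\cS_a)=0$.\qed

\begin{thebibliography}{99}

\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e. Survival probability of the branching random walk killed below a linear boundary. \emph{Electron. J. Probab.} 16 (2011). arXiv:0911.3755.

\bibitem{BLSW} J. D. Biggins, B. D. Lubachevsky, A. Shwartz and A. Weiss. A branching random walk with a barrier. \emph{Ann. Appl. Probab.} 1 (1991), 573--581.

\bibitem{HR} S. C. Harris and M. I. Roberts. The unscaled paths of branching Brownian motion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012). arXiv:1001.2471.

\bibitem{Jaf} B. Jaffuel. The critical barrier for the survival of the branching random walk with absorption. Preprint, arXiv:0911.2227 (2009). A revised version appeared in \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012), 989--1009.

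\bibitem{Kes} H. Kesten. Branching Brownian motion with absorption. \emph{Stochastic Process. Appl.} 7 (1978), 9--47.

\bibitem{LZ} J. Liu and M. Zhang. A note on the critical barrier for the survival of $\alpha$-stable branching random walk with absorption. arXiv:1808.03407.

\bibitem{LH} Y. Lv and W. Hong. On the barrier problem of branching random walk in time-inhomogeneous random environment. arXiv:2202.13173.

\bibitem{Mal1} B. Mallein. Branching random walk with selection at critical rate. \emph{Bernoulli} 23 (2017). arXiv:1502.07390.

\bibitem{Mal2} B. Mallein. Necessary and sufficient conditions for the convergence of the consistent maximal displacement of the branching random walk. \emph{Braz. J. Probab. Stat.} 33 (2019). arXiv:1510.00602.

\bibitem{McK} H. P. McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.

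\bibitem{Mog} A. A. Mogul'skii. Small deviations in a space of trajectories. \emph{Theory Probab. Appl.} 19 (1974), 726--736.

\bibitem{Nev} J. Neveu. Multiplicative martingales for spatial branching processes. In \emph{Seminar on Stochastic Processes, 1987}, Birkh\"auser, 1988, 223--242.

\end{thebibliography}

\end{document}
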